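\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\allowdisplaybreaks[4]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\N{\mathbb{N}}\def\Z{\mathbb{Z}}
\def\Ex{\mathbb{E}}\def\Pr{\mathbb{P}}
\def\cB{\mathcal{B}}\def\cE{\mathcal{E}}\def\cK{\mathcal{K}}
\def\sH{\mathsf{H}}\def\sS{\mathsf{S}}\def\sF{\mathsf{F}}
\def\bk{\mathbf{k}}\def\bx{\mathbf{x}}\def\by{\mathbf{y}}
\def\bv{\mathbf{v}}\def\hbv{\hat{\mathbf{v}}}\def\be{\mathbf{e}}
\def\ua{\uparrow}\def\da{\downarrow}
\def\G{\Gamma}\def\D{\Delta}\def\g{\gamma}\def\la{\lambda}
\def\eps{\varepsilon}\def\om{\omega}
\def\<{\langle}\def\>{\rangle}
\DeclareMathOperator{\Tr}{Tr}
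\DeclareMathOperator{\sech}{sech}
\newcommand{\no}[1]{{:}#1{:}}

\begin{document}

\title{The BCS model with imaginary magnetic field.\\
Elementary proofs for non-vanishing free dispersion relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the two main theorems of
[Y.~Kashima, arXiv:1903.09780] on the BCS model with imaginary magnetic
field. The first theorem determines the infinite-volume limits of the
free energy density and of the Cooper pair correlations. We observe that
the Dyson series in the pair operators has no negative term, although the
Hamiltonian is not self-adjoint. Termwise comparison with a quadratic
Hamiltonian then replaces the multi-scale Grassmann integration, and the
theorem follows for every negative coupling constant. The second theorem
says that the phase boundary has a single local minimum point, for all
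weak couplings and all admissible dispersion relations, exactly when
$e_{min}/e_{max}>\sqrt{17-12\sqrt2}$. We derive it from the position of
the inflection points of the hyperbolic secant.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Introductory remarks}

The reduced Hamiltonian of Bardeen, Cooper and Schrieffer \cite{BCS} is of
mean-field type. Its thermodynamics can be derived in several ways as long
as it is self-adjoint; see e.g.\ \cite{B}, \cite{DP}, \cite{BP}, and
\cite{HP} for the ground state energy. In \cite{K1}, \cite{K2}, \cite{K3}
Kashima added an imaginary magnetic field, which puts the model outside
the scope of the Gibbs variational principle. The paper \cite{K3} treats
non-vanishing free dispersion relations and has two main results.
\begin{itemize}
\item \cite[Theorem 1.3]{K3} computes the infinite-volume limit at weak
coupling, including spontaneous symmetry breaking (SSB) and off-diagonal
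long range order (ODLRO).
\item \cite[Theorem 2.19]{K3} decides when the phase boundary does not
oscillate with the temperature.
\end{itemize}
The first is proved by a double-scale Grassmann integration, which rests
on determinant bounds, tree expansions and many lemmas of \cite{K1},
\cite{K2}. The second is proved by a case analysis of several auxiliary
functions. The sequels \cite{K4}, \cite{K5} go on to higher order
transitions and to convexity of the boundary. We know of no other proof
of either theorem.

Here we prove both theorems from the definitions, using no result of these
papers. The first one is obtained without any smallness condition on the
coupling constant.

Let us explain the idea. The Fock space is a tensor product of
four-dimensional spaces, one for each pair of time-reversed modes. In a
factor with energy $e$ the two paired states have the weights
$e^{\pm\beta e}$. The two singly occupied states have the total weight
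$2\cos(\beta\theta/2)$, where $i\theta$ is the magnetic field. This weight
may be negative. But the interaction annihilates singly occupied states.
So in each term of the Dyson series the negative weight occurs only in the
factors which the interaction never touches, and there it occurs in the
combination
\[
2\cos(\beta\theta/2)+2\cosh(\beta e)>0 .
\]
Hence every term is non-negative, and terms may be added or discarded.
Adding terms gives an upper bound by a quadratic Hamiltonian with a
time-dependent pairing field, and a $2\times2$ matrix estimate shows that
constant fields are optimal. Discarding terms gives the matching lower
bound. The correlations follow by perturbing the upper bound.

Several ingredients are classical. The pair operators are Anderson's
pseudo-spins \cite{A}, and the decoupling of singly occupied levels is
basic to Richardson's solution \cite{R}. For self-adjoint Hamiltonians,
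positive path expansions are used in Monte Carlo studies of pairing
\cite{C} and in rigorous work on mean-field models \cite{T}, \cite{D},
\cite{CCIL}, which is the closest in spirit to our method. We also use the
normal ordering formula for Bosons \cite{Ka}, in the form of an
inequality, and a variant of Griffiths' convexity argument \cite{G}. What
we add is that positivity survives the imaginary field, and the
comparison argument built on it. For the second theorem we keep two ideas
of \cite{K3}: a rescaling of the temperature at weak coupling, and
counterexamples given by almost two-valued dispersion relations. In a
logarithmic variable the question becomes one of unimodality of mixtures,
a subject treated in general by Kemperman \cite{Ke}.

The next subsection defines the model and states the first theorem.
Section \ref{sec_boundary} treats the phase boundary, and Section
\ref{sec_limit} derives the infinite-volume limit. These two sections can
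be read in either order.

\subsection{The main results}

We follow the notation of \cite{K3}. Fix $d,b\in\N$ and a basis
$(\bv_i)_{i=1}^d$ of $\R^d$ with dual basis $(\hbv_i)_{i=1}^d$. For
$L\in\N$ set $\cB:=\{1,\dots,b\}$ and
\begin{align*}
&\G_\infty:=\sum_i\Z\bv_i,&&\G:=\G_\infty/L\G_\infty,\\
&\G_\infty^*:=\sum_i[0,2\pi]\hbv_i,&&
\G^*:=\sum_i\frac{2\pi}{L}\{0,\dots,L-1\}\hbv_i .
\end{align*}
Let $D_d^{-1}$ be the volume of $\G^*_\infty$. For $0<e_{min}\le e_{max}$
the class $\cE(e_{min},e_{max})$ consists of the smooth maps $E$ from
$\R^d$ to the hermitian $b\times b$ matrices with the following
properties. They are periodic under each $2\pi\hbv_i$, they satisfy
$E(-\bk)=\overline{E(\bk)}$, and the moduli of the eigenvalues of
$E(\bk)$, $\bk\in\R^d$, have minimum $e_{min}$ and maximum $e_{max}$.

Let $U<0$, $\g\ge0$ and
$h(\rho\bx,\eta\by):=L^{-d}\sum_{\bk\in\G^*}
e^{i\<\bx-\by,\bk\>}E(\bk)(\rho,\eta)$. On the Fermionic Fock space over
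$\cB\times\G\times\{\ua,\da\}$ define
\begin{align*}
\sH&:=\sum_{\rho\bx,\eta\by,\sigma}h(\rho\bx,\eta\by)
\psi^*_{\rho\bx\sigma}\psi_{\eta\by\sigma}
+\frac{U}{L^d}\sum_{\rho\bx,\eta\by}
\psi^*_{\rho\bx\ua}\psi^*_{\rho\bx\da}\psi_{\eta\by\da}\psi_{\eta\by\ua},\\
\sS_z&:=\frac12\sum_{\rho\bx}(\psi^*_{\rho\bx\ua}\psi_{\rho\bx\ua}
-\psi^*_{\rho\bx\da}\psi_{\rho\bx\da}),\qquad
\sF:=\g\sum_{\rho\bx}(\psi^*_{\rho\bx\ua}\psi^*_{\rho\bx\da}
+\psi_{\rho\bx\da}\psi_{\rho\bx\ua}).
\end{align*}
Points of $\G_\infty$ are identified with their classes in $\G$. For
$\beta>0$, $\theta\in\R$ write
\[
\<X\>_\g:=\frac{\Tr(e^{-\beta(\sH+i\theta\sS_z+\sF)}X)}
{\Tr e^{-\beta(\sH+i\theta\sS_z+\sF)}} .
\]
The limits are expressed through the functions
\begin{align*}
z(e,\theta,r)&:=2\cos(\beta\theta/2)+2\cosh(\beta\sqrt{e^2+r^2}),\\
G(e,r)&:=\frac{2\sinh(\beta\sqrt{e^2+r^2})}{z(e,\theta,r)\sqrt{e^2+r^2}},\\
g_E(\beta,\beta\theta,r)&:=-\frac2{|U|}
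+D_d\int_{\G^*_\infty}d\bk\,\Tr G(E(\bk),r).
\end{align*}
The partial fraction expansion of $\coth$ gives, for $x>0$ and
$\alpha\in\R$,
\begin{equation}\label{eq_fractions}
\frac{\sinh x}{\cosh x-\cos\alpha}
=\operatorname{Re}\coth\frac{x+i\alpha}{2}
=\sum_{n\in\Z}\frac{2x}{x^2+(\alpha+2\pi n)^2}.
\end{equation}
Thus $g_E(\beta,\beta\theta,r)$ decreases strictly to $-2/|U|$ as $r$ runs
through $[0,\infty)$. Let $\D$ be its zero if there is one, and let
$\D:=0$ otherwise. Set
\[
\Theta_\rho:=\frac{D_d}{2}\int_{\G^*_\infty}d\bk\,G(E(\bk),\D)(\rho,\rho).
\]

\begin{theorem}\label{thm_limit}
Let $E\in\cE(e_{min},e_{max})$, $U<0$, $\beta>0$, $\theta\in\R$ and
$\rho,\eta\in\cB$.
\begin{enumerate}[(i)]
\item $\Tr e^{-\beta(\sH+i\theta\sS_z+\sF)}>0$ for all $L\in\N$ and
$\g\ge0$.
\item The free energy density converges:
\begin{align*}
&\lim_{L\to\infty}\Big(-\frac1{\beta L^d}
\log\Tr e^{-\beta(\sH+i\theta\sS_z)}\Big)\\
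&=\frac{\D^2}{|U|}-\frac{D_d}{\beta}\int_{\G^*_\infty}d\bk\,
\Tr\log\big(e^{-\beta E(\bk)}z(E(\bk),\theta,\D)\big).
\end{align*}
\item For every $\bx\in\G_\infty$,
\[
\lim_{\g\searrow0}\lim_{L\to\infty}
\<\psi^*_{\rho\bx\ua}\psi^*_{\rho\bx\da}\>_\g
=\lim_{\g\searrow0}\lim_{L\to\infty}
\<\psi_{\rho\bx\da}\psi_{\rho\bx\ua}\>_\g=-\D\Theta_\rho .
\]
\item $\displaystyle\lim_{\|\bx-\by\|\to\infty}\lim_{L\to\infty}
\<\psi^*_{\rho\bx\ua}\psi^*_{\rho\bx\da}
\psi_{\eta\by\da}\psi_{\eta\by\ua}\>_0=\D^2\Theta_\rho\Theta_\eta$.
\item $\displaystyle\lim_{L\to\infty}\frac{1}{L^{2d}}
\sum_{\rho\bx,\eta\by\in\cB\times\G}
\<\psi^*_{\rho\bx\ua}\psi^*_{\rho\bx\da}
\psi_{\eta\by\da}\psi_{\eta\by\ua}\>_0=\frac{\D^2}{U^2}$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.3]{K3}. There $|U|$ has to be small, (i) is
stated for large $L$, and the inner limit in (iv) is replaced by a
$\limsup$ of the modulus when $g_E(\beta,\beta\theta,0)=0$.
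\end{remark}

The second result concerns the boundary of the region $\D>0$. It is stated
as Theorem \ref{thm_boundary}, after this curve has been defined.

\section{Analysis of the phase boundary}\label{sec_boundary}

\subsection{The boundary curve}

In this section $u:=|U|<2e_{min}/b$. Define a measure $\mu$ of mass $b$ on
$[e_{min},e_{max}]$ by
$\int f\,d\mu=D_d\int_{\G^*_\infty}d\bk\,\Tr f(|E(\bk)|)$, and set
\[
I_\mu(\beta,\alpha):=\int\frac{\sinh(\beta y)}{\cosh(\beta y)-\cos\alpha}
\,\frac{d\mu(y)}{y}=g_E(\beta,2\pi-2\alpha,0)+\frac2u .
\]
We have $\partial_\alpha I_\mu<0$ for $\alpha\in(0,\pi/2]$, and
$I_\mu(\beta,\pi/2)\le b/e_{min}<2/u$. The function
$I_\mu(\beta,0)=\int y^{-1}\coth(\beta y/2)\,d\mu(y)$ decreases strictly
from $\infty$ to a limit not exceeding $b/e_{min}$. So it equals $2/u$ at
exactly one point $\beta_c$. For $\beta\in(0,\beta_c)$ there is a unique
$a(\beta)\in(0,\pi/2)$ with $I_\mu(\beta,a(\beta))=2/u$. The boundary curve
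of \cite{K3} is
\[
\tau(\beta):=2\pi-2a(\beta),\qquad\beta\in(0,\beta_c).
\]
Indeed, for $\beta\theta\in[0,2\pi]$ we have $\D>0$ exactly when
$\beta<\beta_c$ and $\beta\theta>\tau(\beta)$. The local minimum points of
$\tau$ are the local maximum points of $a$.

\begin{lemma}\label{lem_curve}
The function $a$ is smooth, tends to $0$ at both ends of $(0,\beta_c)$,
and satisfies $\sin a\le bu/(2e_{min})$.
\end{lemma}

\begin{proof}
Smoothness follows from the implicit function theorem. A positive limit
point $\alpha$ at an end is impossible, because $I_\mu(0,\alpha)=0$ and
$I_\mu(\beta_c,\alpha)<2/u$. Finally
$\sin\alpha\sinh x+\cos\alpha\le\cosh x$ by the Cauchy--Schwarz
inequality. Hence $2/u=I_\mu(\beta,a)\le b/(e_{min}\sin a)$.
\end{proof}

\subsection{Shape of the phase boundary}

For $\alpha\in(0,\pi/2)$ put
$h_\alpha(s):=\alpha\sinh(\alpha e^s)/(\cosh(\alpha e^s)-\cos\alpha)$, so
that
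\begin{equation}\label{eq_mixture}
\alpha I_\mu(\alpha e^s,\alpha)=\int h_\alpha(s+\log y)\frac{d\mu(y)}{y}.
\end{equation}
Separating the term $n=0$ in \eqref{eq_fractions} gives
\begin{equation}\label{eq_sech}
h_\alpha(s)=\sech s+\alpha^2k_\alpha(s),\qquad
k_\alpha(s):=\sum_{n\ne0}\frac{2e^s}{\alpha^2e^{2s}+(\alpha+2\pi n)^2}.
\end{equation}
As $\alpha\searrow0$, $k_\alpha(s)\to e^s/6$ locally uniformly together
with two derivatives. Note also that
\begin{equation}\label{eq_derivatives}
\sech'=-\sech\cdot\tanh,\qquad\sech''=\sech\cdot(2\tanh^2-1).
\end{equation}
Let $\ell:=\log(e_{max}/e_{min})$. Since
$\tanh^2\log(1+\sqrt2)=1/2$ and $(1+\sqrt2)^{-4}=17-12\sqrt2$,
\begin{equation}\label{eq_threshold}
\frac{e_{min}}{e_{max}}>\sqrt{17-12\sqrt2}
\quad\Longleftrightarrow\quad\tanh^2\frac\ell2<\frac12 .
\end{equation}

\begin{proposition}\label{prop_sufficiency}
If $\tanh^2(\ell/2)<1/2$, there is $U_0\in(0,2e_{min}/b)$ such that $a$
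has exactly one local maximum point whenever $u\le U_0$ and
$E\in\cE(e_{min},e_{max})$.
\end{proposition}

\begin{proof}
We claim that there is $\alpha_0>0$ such that, for all
$\alpha\le\alpha_0$ and all probability measures $\nu$ carried by an
interval of length $\ell$,
\begin{equation}\label{eq_claim}
\int h_\alpha'\,d\nu=0\quad\Longrightarrow\quad\int h_\alpha''\,d\nu<0 .
\end{equation}
Suppose that this fails along a sequence $(\alpha_n,\nu_n)$ with
$\alpha_n\to0$. The function $h'_\alpha(s)$ has the sign of
$1-\cos\alpha\cosh(\alpha e^s)$, so it has a single zero. By
\eqref{eq_sech} this zero lies in $(-1,1)$ for small $\alpha$. The
interval carrying $\nu_n$ must contain it. Hence a subsequence of
$(\nu_n)$ converges weakly to a probability measure $\nu$ on an interval
$[-p,q]$ with $p,q\ge0$, $p+q=\ell$, and
\[
\int\sech'\,d\nu=0,\qquad\int\sech''\,d\nu\ge0 .
\]
By \eqref{eq_derivatives}, under the probability measure proportional to
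$\sech s\,d\nu(s)$ the function $\tanh s$ has mean $0$ and second moment
at least $1/2$. On the other hand, averaging
$(\tanh s+\tanh p)(\tanh q-\tanh s)\ge0$ bounds the second moment by
$\tanh p\tanh q$ (the Bhatia--Davis inequality \cite{BD}). By concavity
this is at most $\tanh^2(\ell/2)<1/2$, a contradiction.

By Lemma \ref{lem_curve} we can choose $U_0$, independently of $E$, so that
$a\le\alpha_0$ when $u\le U_0$. If $a'(\beta)=0$, then
$\partial_\beta I_\mu=0$ at $(\beta,a(\beta))$. There \eqref{eq_mixture}
and \eqref{eq_claim} give $\partial_\beta^2I_\mu<0$, and so
$a''=-\partial_\beta^2I_\mu/\partial_\alpha I_\mu<0$. Thus every critical
point of $a$ is a strict local maximum point, and there is at most one. By
Lemma \ref{lem_curve} there is at least one.
\end{proof}

\begin{proposition}\label{prop_necessity}
If $\tanh^2(\ell/2)\ge1/2$, then for every $U_0\in(0,2e_{min}/b)$ there are
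$u\in(0,U_0)$ and $E\in\cE(e_{min},e_{max})$ for which $a$ has at least
two local maximum points.
\end{proposition}

\begin{proof}
Now $\sech''(\pm\ell/2)\ge0$. Since $k_\alpha''(s)\to e^s/6>0$, we can fix
$\alpha$ so small that
\[
h_\alpha''(\pm\ell/2)>0,\qquad
h_\alpha'(-\ell/2)>0>h_\alpha'(\ell/2),\qquad
\frac{b\sech(\ell/2)}{\alpha e_{max}}>\frac2{U_0}.
\]
Choose a measure $\mu_0$ of mass $b$ on the two points $e_{min}$,
$e_{max}$ so that \eqref{eq_mixture}, with $\mu=\mu_0$, is stationary at
$s=-\frac12\log(e_{min}e_{max})$. The second derivative there is positive.
Hence $\beta_2:=\alpha/\sqrt{e_{min}e_{max}}$ is a strict local minimum
point of $I_{\mu_0}(\cdot,\alpha)$, and there are
$0<\beta_1<\beta_2<\beta_3$ such that
\begin{equation}\label{eq_dip}
\frac2{U_0}<I_\mu(\beta_2,\alpha)
<\min\{I_\mu(\beta_1,\alpha),I_\mu(\beta_3,\alpha)\}
\end{equation}
for $\mu=\mu_0$. These inequalities persist for $\mu$ weakly close to
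$\mu_0$. To obtain such a $\mu$, let $E(\bk)$ be $f(\<\bv_1,\bk\>)$ times
the unit matrix, where $f$ is a smooth, even, $2\pi$-periodic function
with range $[e_{min},e_{max}]$ which approximates a suitable two-valued
step function in measure.

Choose $2/u$ strictly between the last two members of \eqref{eq_dip}. Then
$u<U_0$, $\beta_3<\beta_c$ and
$a(\beta_2)<\alpha<\min\{a(\beta_1),a(\beta_3)\}$. By Lemma
\ref{lem_curve}, $a$ has a local maximum point in each of $(0,\beta_2)$
and $(\beta_2,\beta_c)$.
\end{proof}

The two propositions and \eqref{eq_threshold} prove
\cite[Theorem 2.19]{K3}, which reads as follows.

\begin{theorem}\label{thm_boundary}
Fix $d$, $b$, the basis, and $0<e_{min}\le e_{max}$. The following are
equivalent.
\begin{enumerate}[(i)]
\item For some $U_0\in(0,2e_{min}/b)$, the function $\tau$ has exactly one
local minimum point in $(0,\beta_c)$ for all $U\in[-U_0,0)$ and all
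$E\in\cE(e_{min},e_{max})$.
\item $e_{min}/e_{max}>\sqrt{17-12\sqrt2}$.
\end{enumerate}
\end{theorem}

\begin{remark}
At the critical ratio it was left open in \cite[Remark 2.20]{K3} whether
the oscillating curves occur at couplings for which the infinite-volume
limit is justified. By Theorem \ref{thm_limit} they do.
\end{remark}

\section{Derivation of the infinite-volume limit}\label{sec_limit}

We fix $\g\ge0$, write $\<\cdot\>$ for $\<\cdot\>_\g$, and set
\[
N:=L^d,\qquad u:=|U|,\qquad\la:=u/N .
\]
Families of coefficients may depend on $L$; we call them bounded if they
are bounded uniformly in $L$. The letter $C$ denotes positive constants
which may depend on such bounds and on the fixed parameters of the model,
but on nothing else.

\subsection{Positivity of the Dyson series}

For each $\bk\in\G^*$ take an orthonormal eigenbasis of $E(\bk)$. Label
all these vectors $\phi_j$ by a set $J$ with $|J|=bN$, and let $e_j$,
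$\bk_j$ be their eigenvalues and momenta. The functions
$\varphi_j(\rho\bx):=N^{-1/2}e^{i\<\bk_j,\bx\>}\phi_j(\rho)$ form an
orthonormal eigenbasis of $h$. So do their complex conjugates, because
$E(-\bk)=\overline{E(\bk)}$ makes $h$ real. Define Fermionic operators
$c_{j\sigma}$ by
\[
\psi_{\rho\bx\ua}=\sum_{j\in J}\varphi_j(\rho\bx)c_{j\ua},\qquad
\psi_{\rho\bx\da}=\sum_{j\in J}\overline{\varphi_j(\rho\bx)}c_{j\da},
\]
and put $n_{j\sigma}:=c_{j\sigma}^*c_{j\sigma}$,
\[
p_j:=c_{j\ua}c_{j\da},\qquad q_j:=n_{j\ua}+n_{j\da}-1,\qquad
S_j:=\tfrac12(n_{j\ua}-n_{j\da}).
\]
The Fock space is $\bigotimes_{j\in J}\C^4$, and $p_j,q_j,S_j$ act on the
$j$-th factor. On its two singly occupied states, $S_j=\pm1/2$ and
$p_j=p_j^*=q_j=0$. On the complementary \emph{pair space},
\[
S_j=0,\qquad q_j=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
p_j=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
To include the external field, let $J_0:=J\cup\{0\}$ and let $p_0$ be the
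scalar $\g/\la$. Set $Q:=\sum_{j\in J_0}p_j$ and $K:=\sum_{j\in J}e_jq_j$.
Since
$\sum_{\rho\bx}\psi_{\rho\bx\da}\psi_{\rho\bx\ua}=-\sum_{j\in J}p_j$,
\begin{equation}\label{eq_hamiltonian}
\sH+\sF=K-\la Q^*Q+\frac{\g^2}{\la}+\sum_{j\in J}e_j,\qquad
\sS_z=\sum_{j\in J}S_j .
\end{equation}

Write $X(s):=e^{sK}Xe^{-sK}$. This evolution multiplies $p_j$ by
$e^{-2se_j}$ and $p_j^*$ by $e^{2se_j}$. For an operator-valued step
function $s\mapsto X_s$ on an interval $I$ let
\[
T_I[X]:=\sum_{n\ge0}\int_{s_1>\dots>s_n,\ s_i\in I}
X_{s_1}(s_1)\cdots X_{s_n}(s_n)\,ds_1\cdots ds_n,\qquad T:=T_{[0,\beta]}.
\]
For constant $X$, Dyson's formula reads
$e^{-\beta(K-X)}=e^{-\beta K}T[X]$. We consider the product functionals
\[
\om'(X):=\Tr\big(e^{-\beta\sum_j(e_j'q_j+i\theta_j'S_j)}X\big),\qquad
|e_j'-e_j|\le e_{min}/2,\quad\theta_j'\in\R,
\]
and denote their factors by $\om_j'$. The one with $e'_j=e_j$,
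$\theta'_j=\theta$ is called $\om$. Then
\begin{equation}\label{eq_Z}
Z:=\Tr e^{-\beta(K+i\theta\sS_z-\la Q^*Q)}=\om(T[\la Q^*Q]).
\end{equation}

A \emph{word} is a possibly empty product of letters $p_j$, $p_j^*$
$(j\in J_0)$. Every word is a non-negative multiple of a tensor product
whose $j$-th factor is one of
\begin{equation}\label{eq_values}
\begin{array}{rccccc}
&1,&p_j,&p_j^*,&p_j^*p_j,&p_jp_j^*,\\
\text{on which $\om_j'$ equals}\quad&z(e_j',\theta_j',0),&0,&0,
&e^{-\beta e_j'},&e^{\beta e_j'}.
\end{array}
\end{equation}
Since $z(e_j',\theta_j',0)\ge2\cosh(\beta e_{min}/2)-2>0$, \emph{every
$\om'$ is non-negative on every word}. In particular
\begin{equation}\label{eq_positive}
Z\ge\om(1)>0 .
\end{equation}

Let $\cK$ be the cone of non-negative combinations of words. It is
finitely generated, hence closed, and it is stable under products. For
$X,Y\in\cK$ write $X\preceq Y$ if $\om'(wXw')\le\om'(wYw')$ for all words
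$w,w'$ and all $\om'$. Such inequalities can be added, multiplied and
integrated, and they are preserved by $X\mapsto X(s)$. Also
$X\preceq X+Y$ for $X,Y\in\cK$.

\begin{lemma}\label{lem_contraction}
There is a constant $\kappa$, independent of $L$, such that
$p_j^*p_j\preceq\kappa$ and $p_jp_j^*\preceq\kappa$ for all $j\in J$.
\end{lemma}

\begin{proof}
Insert one of these projections between two words. If either word contains
$p_j$ or $p_j^*$, the product is unchanged or becomes zero. Otherwise the
value of $\om'$ is multiplied by
$e^{\mp\beta e_j'}/z(e_j',\theta_j',0)\le C$.
\end{proof}

We shall divide $[0,\beta]$ into $m$ intervals
$I_l:=[l\delta,(l+1)\delta]$, $0\le l<m$, of length $\delta=\beta/m$. If $X$
is a non-negative combination of words of length at most two, comparison
of coefficients gives
\begin{equation}\label{eq_freeze}
\exp(\delta e^{-C\delta}X)(l\delta)\preceq T_{I_l}[X]\preceq
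\exp(\delta e^{C\delta}X)(l\delta).
\end{equation}

\subsection{Bounds on the partition function}

Let $\|f\|:=(\beta^{-1}\int_0^\beta f(s)^2ds)^{1/2}$. The next lemma is the
reason why constant pairing fields are optimal.

\begin{lemma}\label{lem_one_mode}
Let $j\in J$, let $\xi,\zeta\ge0$ be step functions on $[0,\beta]$, and set
$\chi(s):=2s(e_j-e_j')$, $f:=(\xi e^{\chi}+\zeta e^{-\chi})/2$. Then
\[
\om_j'(T[\xi p_j^*+\zeta p_j])\le z(e_j',\theta_j',\|f\|).
\]
\end{lemma}

\begin{proof}
The singly occupied states contribute $2\cos(\beta\theta_j'/2)$. The pair
space contributes $\Tr W(\beta)$, where
$W(s):=e^{-se_j'q_j}T_{[0,s]}[\xi p_j^*+\zeta p_j]$ solves
\[
\frac{dW}{ds}=\begin{pmatrix}-e_j'&\xi e^{\chi}\\
\zeta e^{-\chi}&e_j'\end{pmatrix}W,\qquad W(0)=1 .
\]
The coefficient matrix is real and traceless, and its symmetric part has
the eigenvalues $\pm(e_j'^2+f^2)^{1/2}$. Hence the singular values of
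$W(\beta)$ are $e^{\pm y}$ with
\[
0\le y\le\int_0^\beta(e_j'^2+f(s)^2)^{1/2}ds
\le\beta(e_j'^2+\|f\|^2)^{1/2},
\]
and $\Tr W(\beta)\le2\cosh y$.
\end{proof}

For $x=(x_j)\in[0,\infty)^{J_0}$ and $r\ge0$ define
\[
\Psi_{\om'}(x):=\frac{2\beta\g}{u}x_0
+\frac1N\sum_{j\in J}\log z(e_j',\theta_j',x_j),\qquad
\Phi_L(r):=\Psi_\om(r)-\frac\beta ur^2,
\]
where a scalar argument of $\Psi$ stands for the constant family. The first
and second derivatives of $\log z(e,\theta,r)$ are bounded on
$|e|\ge e_{min}/2$. As $L\to\infty$, $\Phi_L$ converges locally in $C^1$ to
\[
\Phi(r):=\frac\beta u(2\g r-r^2)
+D_d\int_{\G_\infty^*}d\bk\,\Tr\log z(E(\bk),\theta,r).
\]

To reach the correlations we need the upper bound for slightly perturbed
models. Call $A=\sum_{j\in J_0}a_jp_j$ \emph{admissible} if its coefficients
are non-negative and bounded. For admissible $A$ and
$B=\sum_{j\in J_0}b_jp_j$ let
\[
V_t:=\la\big((1-t)Q^*Q+tB^*A\big),\qquad0\le t\le1/2 .
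\]

\begin{proposition}\label{prop_upper}
For fixed $t\in[0,1/2]$ the following hold as $L\to\infty$.
\begin{enumerate}[(i)]
\item With $x_j:=r+tv(a_j+b_j)/2$,
\[
\frac1N\log\om(T[V_t])\le\sup_{r,v\ge0}
\Big\{\Psi_\om(x)-\frac\beta u\big((1+t)r^2+tv^2\big)\Big\}+o(1).
\]
\item If $|e_j'-e_j|\le t/\beta\le e_{min}/2$ for all $j\in J$, then
\[
\frac1N\log\om'(T[\la Q^*Q])\le\sup_{r\ge0}
\Big\{\Psi_{\om'}(r\cosh2t)-\frac\beta ur^2\Big\}+o(1).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: normal ordering.} Write
$V:=V_t=\sum_{j,k\in J_0}M_{jk}p_j^*p_k$, where
$\la/2\le M_{jk}\le C\la$. Let $\no{V^n}$ be the expansion of $V^n$ with
all starred letters moved to the left. By Lemma \ref{lem_contraction},
$p_ip_j^*\preceq p_j^*p_i+\kappa1_{i=j\in J}$, and we have
$\sum_{i\in J}M_{ji}M_{ik}\le CM_{jk}$. Moving one unstarred letter past
$n$ starred ones therefore gives
\[
V\,\no{V^n}\preceq\no{V^{n+1}}+Cn\,\no{V^n}.
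\]
By induction $V^k\preceq\sum_nS(k,n)C^{k-n}\no{V^n}$, where $S(k,n)$ are the
Stirling numbers of the second kind. Since
$\sum_kS(k,n)y^k/k!=(e^y-1)^n/n!$, it follows from \eqref{eq_freeze} that
\begin{equation}\label{eq_normal}
T_{I_l}[V]\preceq\sum_{n\ge0}\frac{\delta_1^n}{n!}\no{V^n}(l\delta)
\qquad\text{for some }\delta_1\le\delta e^{C\delta}.
\end{equation}

\emph{Step 2: linearization.} Write $V=B_1^*A_1+B_2^*A_2$ with
\[
A_1=B_1=\sqrt{(1-t)\la}\,Q,\qquad A_2=\sqrt{t\la}\,A,\qquad
B_2=\sqrt{t\la}\,B .
\]
For integers $n_1,n_2\ge0$ put $y_i:=\sqrt{\delta_1n_i}$,
$\tilde A:=y_1A_1+y_2A_2$ and $\tilde B:=y_1B_1+y_2B_2$. With $0^0:=1$,
\begin{align*}
\sum_n\frac{\delta_1^n}{n!}\no{V^n}
&=\sum_{n_1,n_2}\ \prod_i\frac{n_i!}{n_i^{n_i}}\
\prod_i\frac{(y_iB_i^*)^{n_i}}{n_i!}\ \prod_i\frac{(y_iA_i)^{n_i}}{n_i!}\\
&\preceq\sum_{n_1,n_2}\Big(\prod_i\frac{n_i!}{n_i^{n_i}}\Big)
e^{\tilde B^*}e^{\tilde A}.
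\end{align*}
Let $\xi_j$, $\zeta_j$ be the coefficients of $\tilde B$, $\tilde A$. They
satisfy $\xi_j\zeta_j\le C\delta(n_1+n_2)/N$. For $j\in J$, Lemma
\ref{lem_contraction} gives
\[
e^{\xi_jp_j^*}e^{\zeta_jp_j}=(1+\xi_jp_j^*)(1+\zeta_jp_j)
\preceq e^{\kappa\xi_j\zeta_j}e^{\xi_jp_j^*+\zeta_jp_j}.
\]
Hence $e^{\tilde B^*}e^{\tilde A}\preceq
e^{C\delta(n_1+n_2)}e^{\tilde B^*+\tilde A}$. Apply the left half of
\eqref{eq_freeze} with $r_i:=e^{C\delta}y_i/\delta$, and note that
$\delta r_i^2\le e^{C\delta}n_i$. For any $\eps\in(0,1/2)$ we obtain from
\eqref{eq_normal}
\[
T_{I_l}[V]\preceq\sum_{n_1,n_2}\pi_{n_1}\pi_{n_2}\,
e^{-(1-\eps)\delta(r_1^2+r_2^2)}\,T_{I_l}\Big[\sum_ir_i(B_i^*+A_i)\Big],
\]
where $\pi_n:=n!\,n^{-n}\exp(C\delta n+(1-\eps)e^{C\delta}n)$. By Stirling's
formula we can fix $\delta$, independently of $L$, so that
$\sum_n\pi_n<\infty$.

Now multiply over $l$ and apply $\om'$. Substitute
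$r=\sqrt{(1-t)\la}\,r_1$, $tv=\sqrt{t\la}\,r_2$ and use
$1/(1-t)\ge1+t$. With $C_\eps:=(\sum_n\pi_n)^{2m}$ the result is
\begin{align}
\om'(T[V_t])\le C_\eps\sup_{r,v}\ 
&e^{-(1-\eps)\beta((1+t)\|r\|^2+t\|v\|^2)/\la}\label{eq_linear}\\
&\cdot\om'\big(T[r(Q^*+Q)+tv(B^*+A)]\big),\notag
\end{align}
where $r$, $v$ range over non-negative step functions.

\emph{Step 3: constant fields.} The last factor in \eqref{eq_linear} is a
product over $j\in J_0$. For (i), Lemma \ref{lem_one_mode} with $\chi=0$
and the triangle inequality bound it by $e^{N\Psi_\om(x)}$, where
$x_j=\|r\|+t\|v\|(a_j+b_j)/2$. The factor $j=0$ is covered by
$\int_0^\beta f\le\beta\|f\|$. For (ii) we use \eqref{eq_linear} for $V_0$.
Then $\xi=\zeta=r$ and $|\chi|\le2t$ in Lemma \ref{lem_one_mode}, which
gives the bound $e^{N\Psi_{\om'}(\|r\|\cosh2t)}$. Since $\Psi$ grows at most
linearly, the resulting suprema can be restricted to a bounded set
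independent of $L$ and $\eps$. So we may let $\eps\searrow0$ after
$L\to\infty$.
\end{proof}

\begin{proposition}\label{prop_lower}
For every $r>0$, $\liminf_{L\to\infty}N^{-1}\log Z\ge\Phi(r)$.
\end{proposition}

\begin{proof}
Fix $m\ge2$, and put $y:=\delta r$, $\delta_2:=\delta e^{-C\delta}$ and
\[
R:=e^{yp_0^*}e^{yp_0}\prod_{j\in J}(1+yp_j^*+yp_j).
\]
Expand $R$ into words, treating $p_0^*$ and $p_0$ as different letters. Let
$R_n$ collect the terms with $n$ starred and $n$ unstarred letters. Keeping
in $(Q^*Q)^n$ only the words in which no $j\in J$ occurs twice, and counting
the orderings, we get $(Q^*Q)^n\succeq(n!)^2y^{-2n}R_n$. Since
$n!\,x^{-n}\ge e^{-x}$ for all $x>0$,
\[
e^{\delta_2\la Q^*Q}\succeq\sum_nn!\Big(\frac{\delta_2\la}{y^2}\Big)^nR_n
\succeq e^{-y^2/(\delta_2\la)}\sum_nR_n .
\]
Together with \eqref{eq_freeze} this gives
\begin{equation}\label{eq_lower}
Z\ge\exp(-N\beta r^2e^{C\delta}/u)\,\Omega\,P,\qquad
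\Omega:=\om\big(R((m-1)\delta)\cdots R(\delta)R(0)\big).
\end{equation}
Here $P$ is the fraction of $\Omega$ coming from the terms in which each of
the $m$ factors supplies equally many starred and unstarred letters. We have
\begin{equation}\label{eq_Omega}
\Omega=e^{2N\beta\g r/u}\prod_{j\in J}\Tr_{\C^4}
\Big(e^{-i\beta\theta S_j}\big(e^{-\delta e_jq_j}(1+yp_j^*+yp_j)\big)^m\Big).
\end{equation}
By the Lie product formula the $j$-th trace tends to $z(e_j,\theta,r)$ as
$m\to\infty$, uniformly in $e_j$. It therefore suffices to show that
$P\ge e^{-o(N)}$ for fixed $m$.

The terms of $\Omega$ are non-negative. After normalization they define a
probability under which the indices $j\in J_0$ are independent. Let
$D_j\in\Z^m$ record, for each of the $m$ factors, the number of letters
$p_j^*$ minus the number of letters $p_j$. Then $P$ is the probability that
$\sum_{j\in J_0}D_j=0$. The entries of $D_0$ are differences of independent
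Poisson variables with the common mean $yp_0=O(N)$. So $D_0=0$ has
probability $e^{-O(\log N)}$. For $j\in J$ we note two facts.
\begin{itemize}
\item The entries of $D_j$ lie in $\{0,\pm1\}$, and they sum to zero by
\eqref{eq_values}. They have equal means by cyclicity of the trace in
\eqref{eq_Omega}. Hence $D_j$ has mean zero.
\item By \eqref{eq_values}, each of the values $0$ and $\be_l-\be_{l'}$
$(l\neq l')$, where $\be_l$ are the unit vectors, has probability at least
some $c>0$ independent of $j$ and $L$.
\end{itemize}
Set aside $\lceil N^{2/3}\rceil$ indices of $J$. By Chebyshev's inequality,
for large $N$ the sum of the other $D_j$ $(j\in J)$ has $\ell^1$-norm at
most $N^{2/3}$ with probability at least $1/2$. Its entries sum to zero, so
the reserved indices can then cancel it. They do so with conditional
probability at least $c^{\lceil N^{2/3}\rceil}$. Thus $P\ge e^{-o(N)}$.
\end{proof}

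\subsection{The infinite-volume limit}

Since $\partial_r\log z=\beta rG$, we have
$\Phi'(r)=2\beta\g/u+\beta r\,g_E(\beta,\beta\theta,r)$. Thus $\Phi'(r)/r$ is
strictly decreasing, and $\Phi$ has a unique maximum point $r_\g$ in
$[0,\infty)$. It satisfies $\Phi'(r_\g)=0$, and $r_0=\D$. By uniqueness,
$r_\g\to\D$ as $\g\searrow0$. Proposition \ref{prop_upper} with $t=0$ and
Proposition \ref{prop_lower} yield
\begin{equation}\label{eq_pressure}
\lim_{L\to\infty}\frac1N\log Z=\lim_{L\to\infty}\max\Phi_L=\Phi(r_\g).
\end{equation}

\begin{lemma}\label{lem_stability}
Let $f_L\in C^1([0,\infty),\R)$ satisfy $|f_L(0)|\le C$ and
$|f_L'(r)|\le C(1+r)$. Then, as $t\searrow0$,
\begin{align*}
\limsup_{L\to\infty}\Big(&\sup_{r\ge0}\{\Phi_L(r)+tf_L(r)+Ct^2(1+r)\}\\
&-\frac1N\log Z-tf_L(r_\g)\Big)\le o(t).
\end{align*}
\end{lemma}

\begin{proof}
For small $t$ the supremum is attained at a point $r_{L,t}\le C$, and
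$\Phi_L(r_{L,t})\ge\Phi_L(r_\g)-Ct$. As $r_\g$ is the only maximum point of
$\Phi$, $\limsup_L|r_{L,t}-r_\g|$ tends to $0$ with $t$. By
\eqref{eq_pressure} the left-hand side is at most
$Ct\limsup_L|r_{L,t}-r_\g|+Ct^2$.
\end{proof}

Define the mean-field values $[1]_r:=1$ and, for $j\in J$,
\[
[p_j]_r:=\frac{\partial_r\log z}{2\beta}=\frac r2G(e_j,r),\qquad
[q_j]_r:=-\frac{\partial_e\log z}{\beta},\qquad
[iS_j]_r:=-\frac{\partial_\theta\log z}{\beta},
\]
with the derivatives taken at $(e_j,\theta,r)$. Extend $[\cdot]_r$ linearly,
and write $[\cdot]$ for $[\cdot]_{r_\g}$. For admissible $A$, the function
$\la[A]_r$ and its derivative are bounded. Moreover
$\la[Q]_r=r+u\Phi_L'(r)/(2\beta)$, so that $\la[Q]\to r_\g$.

The Dyson series \eqref{eq_Z} is a sum over \emph{histories}. These are
finite lists of vertices $(s_i,j_i,k_i)\in[0,\beta]\times J_0\times J_0$
with $s_1>\dots>s_n$. A history has the weight $\la^n\om(w)\ge0$, where
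$w:=\prod_i(p_{j_i}^*p_{k_i})(s_i)$. Dividing by $Z$ gives a probability
measure, whose expectation we denote by $\Ex$.

\begin{proposition}\label{prop_pairs}
For admissible $A$, $B$,
$\lim_{L\to\infty}\la^2(\<B^*A\>-[B][A])=0$.
\end{proposition}

\begin{proof}
Differentiating $\om(T[\la(Q^*Q+tB^*A)])$ at $t=0$, once as a series and
once as a trace, gives $\Ex\sum_ib_{j_i}a_{k_i}=\beta\la\<B^*A\>$. In
particular $\<B^*A\>\ge0$. Next,
$\om(T[V_t])=Z\,\Ex\prod_i(1+t(b_{j_i}a_{k_i}-1))$. So Jensen's inequality
yields
\[
\frac1N\log\frac{\om(T[V_t])}{Z}\ge\frac{\beta t}{u}\la^2
\big(\<B^*A\>-(1+Ct)\<Q^*Q\>\big).
\]
On the other hand, by Taylor's formula the expression in braces in
Proposition \ref{prop_upper} (i) is, for small $t$, at most
\begin{align*}
&\Phi_L(r)+\frac{\beta t}u\big(v\la[A+B]_r-(1-Ct)v^2-r^2\big)\\
&\le\Phi_L(r)+\frac{\beta t}u\Big(\frac{\la^2}4[A+B]_r^2-r^2\Big)+Ct^2 .
\end{align*}
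Combining the two bounds with Lemma \ref{lem_stability}, we find that as
$t\searrow0$
\[
\limsup_{L\to\infty}\la^2\Big(\<B^*A\>-(1+Ct)\<Q^*Q\>-\frac14[A+B]^2\Big)
+r_\g^2\le o(1).
\]
The choices $A=B=2Q$ and $A=B=0$ show that $\la^2\<Q^*Q\>\to r_\g^2$. This
is the claim for $A=B=Q$. For general $A$, $B$ it follows that
$\limsup_L\la^2(\<B^*A\>-\frac14[A+B]^2)\le0$. Apply this to $yA$ and
$y^{-1}B$, and optimize over $y>0$ along subsequences on which $\la[A]$ and
$\la[B]$ converge. We get
\begin{equation}\label{eq_one_sided}
\limsup_{L\to\infty}\la^2(\<B^*A\>-[B][A])\le0 .
\end{equation}
By homogeneity we may assume $a_j,b_j\le1$. Then \eqref{eq_one_sided} holds
for the four pairs in $\{A,Q-A\}\times\{B,Q-B\}$. The four differences add
up to $\la^2(\<Q^*Q\>-[Q]^2)$, which tends to $0$. Hence each of them tends
to $0$.
\end{proof}

The exchange term in the ODLRO requires the occupation numbers as well. For
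a linear combination $X$ of $1$, $q_j$, $S_j$ $(j\in J)$ define the random
variable $\hat X:=\om(Xw)/\om(w)$. If the history does not touch $j$, then
$\hat q_j=[q_j]_0$ and $\hat S_j=[S_j]_0$. Otherwise $\hat q_j=\pm1$ and
$\hat S_j=0$. So $\hat q_j$ and $i\hat S_j$ are real and bounded. A history
of weight zero has $w=0$ or a factor $p_k$ or $p_k^*$ in \eqref{eq_values},
and its weight remains zero when occupation numbers are inserted. As $\om$
is a product functional,
\begin{equation}\label{eq_occupation}
\<n_{j\ua}n_{k\da}\>=\Ex(\hat n_{j\ua}\hat n_{k\da})\qquad(j\ne k).
\end{equation}

\begin{proposition}\label{prop_occupation}
For bounded complex coefficients $f_j$ and $\sigma\in\{\ua,\da\}$, the
bounded random variables
$N^{-1}\sum_{j\in J}f_j(\hat n_{j\sigma}-[n_{j\sigma}])$ tend to $0$ in
probability.
\end{proposition}

\begin{proof}
Since $n_{j\sigma}=(1+q_j)/2\pm S_j$, it suffices to treat
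$X=\sum_j(f_jq_j+ig_jS_j)$ with $f_j,g_j\in[-1,1]$. For small $t>0$ the
functional $\om':=\om(e^{tX}\,\cdot\,)$ has the parameters
$e_j'=e_j-tf_j/\beta$ and $\theta_j'=\theta-tg_j/\beta$. By
\eqref{eq_values} and Taylor's formula, uniformly over histories of positive
weight and over $r\ge0$,
\begin{align*}
&\log(\om'(w)/\om(w))=t\hat X+O(Nt^2),\\
&\Psi_{\om'}(r\cosh2t)\le\Psi_\om(r)+t[X]_r/N+Ct^2(1+r).
\end{align*}
Proposition \ref{prop_upper} (ii) and Lemma \ref{lem_stability} now give
\[
\limsup_{L\to\infty}\frac1N\log\Ex e^{t(\hat X-[X])}\le o(t).
\]
By Markov's inequality the probability of $\hat X-[X]>\eps N$ tends to $0$
for every $\eps>0$. The same applies to $-X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_limit}]
By \eqref{eq_hamiltonian}, claim (i) follows from \eqref{eq_positive} and
claim (ii) from \eqref{eq_pressure} with $\g=0$. The quantity in (v) is
$\la^2\<Q^*Q\>_0/u^2$, which tends to $\D^2/u^2$ by Proposition
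\ref{prop_pairs}.

For the other claims note that, for continuous $f$, as $L\to\infty$
\begin{equation}\label{eq_riemann}
\sum_{j\in J}\varphi_j(\rho\bx)\overline{\varphi_j(\eta\by)}f(e_j)
\to D_d\int_{\G_\infty^*}d\bk\,e^{i\<\bx-\by,\bk\>}f(E(\bk))(\rho,\eta).
\end{equation}
The operator $A_\rho:=\sum_{j\in J}|\phi_j(\rho)|^2p_j$ is admissible, and
\eqref{eq_riemann} gives
\[
\frac{[A_\rho]}N\to\frac{r_\g D_d}2\int_{\G_\infty^*}d\bk\,
G(E(\bk),r_\g)(\rho,\rho).
\]
Every $S_j$ commutes with the Hamiltonian. So a monomial in the
$c_{j\sigma}$, $c^*_{j\sigma}$ has zero expectation unless it commutes with
every $S_j$.

(iii): By this selection rule the two expectations equal $-\<A_\rho^*\>/N$
and $-\<A_\rho\>/N$. Apply Proposition \ref{prop_pairs} to $A_\rho$ and
$p_0$, in either order. Since $\la p_0=\g>0$, both expectations differ from
$-[A_\rho]/N$ by $o(1)$. Finally let $\g\searrow0$ and use $r_\g\to\D$.

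(iv): The monomial $c^*_{j\ua}c^*_{j'\da}c_{k\da}c_{k'\ua}$ survives only if
$(j',k')=(j,k)$ or $(j',k')=(k,j)$. Hence
\begin{align*}
&\<\psi^*_{\rho\bx\ua}\psi^*_{\rho\bx\da}
\psi_{\eta\by\da}\psi_{\eta\by\ua}\>_0\\
&=\frac{\<A_\rho^*A_\eta\>_0}{N^2}
+\sum_{j\ne k}\overline{\varphi_j(\rho\bx)}\varphi_j(\eta\by)\,
\varphi_k(\rho\bx)\overline{\varphi_k(\eta\by)}\,\<n_{j\ua}n_{k\da}\>_0 .
\end{align*}
The first term tends to $\D^2\Theta_\rho\Theta_\eta$ by Proposition
\ref{prop_pairs}. In the second term insert \eqref{eq_occupation} and
restore the diagonal $j=k$, at the cost $O(1/N)$. By Proposition
\ref{prop_occupation} this term equals
\[
\Big(\sum_j\overline{\varphi_j(\rho\bx)}\varphi_j(\eta\by)[n_{j\ua}]\Big)
\Big(\sum_k\varphi_k(\rho\bx)\overline{\varphi_k(\eta\by)}[n_{k\da}]\Big)
+o(1).
\]
Here $[n_{j\sigma}]$ is a continuous function of $e_j$ which does not depend
on $L$. By \eqref{eq_riemann} each factor converges to a Fourier coefficient
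of a continuous function. These coefficients vanish as
$\|\bx-\by\|\to\infty$ by the Riemann--Lebesgue lemma.
\end{proof}

\section*{Supplementary List of Notations}

\begin{center}
\begin{tabular}{lll}
Notation&Description&Reference\\
\hline
$z$, $G$&one-mode partition function and gap kernel&Subsection 1.2\\
$a(\beta)$&$\pi-\tau(\beta)/2$&Subsection 2.1\\
$p_j$, $Q$&pair operators and their sum&Subsection 3.1\\
$\om$, $\om'$&free product functionals&Subsection 3.1\\
$\preceq$&order tested against all words&Subsection 3.1\\
$\Psi$, $\Phi_L$, $\Phi$&mean-field functions&Subsection 3.2\\
$r_\g$, $[\cdot]$&maximum point of $\Phi$, mean-field values&Subsection 3.3
\end{tabular}
\end{center}

\end{document}
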